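\documentclass[aps, reprint, nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{Sharpening the Quantum Inequalities with Bulk Causal Wedges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the 2-D Quantum Inequalities for CFT states whose classical holographic dual obeys the null energy condition. On the plane, the inequality acquires a remainder set by causal holographic information. On the cylinder, the Casimir constant is replaced by a sharp function of the width of a boundary time band and the circumference of the bulk region hidden from it. No symmetry is assumed, and BTZ and conical geometries give equality. In particular, if $\langle L_0\rangle=h<c/24$, then no bulk point is hidden from a band wider than $\pi/\sqrt{1-24h/c}$, and this width is optimal.
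\end{abstract}

\maketitle

\section{Introduction and Summary}

Quantum fields violate pointwise energy conditions, but in two dimensions the violation is tightly controlled. Write $T(u)=\langle T_{uu}\rangle$. A CFT of central charge $c$ obeys the Quantum Inequalities (QIs)
\begin{equation}\label{eq:QI}
\int \rho\, T\,du+\frac{c}{48\pi}\int\frac{\rho'^2}{\rho}\,du\geq 0
\end{equation}
for smooth weights $\rho\geq0$ of compact support \cite{Flanagan,FH}. On the cylinder, with $u=t+\phi$, $v=t-\phi$ and $\phi\sim\phi+2\pi$, the same field-theoretic argument gives
\begin{equation}\label{eq:QIcyl}
E\equiv\oint \rho\, T\,du+\frac{c}{48\pi}\oint\frac{\rho'^2}{\rho}\,du\geq-\frac{c}{24}
\end{equation}
for positive periodic weights normalized by $\oint du/\rho=2\pi$. We use bars for the other chirality.

These bounds have a bulk origin. Gao \& Wald showed that focusing forbids shortcuts through an asymptotically AdS spacetime \cite{GaoWald}. Kelly \& Wall derived the averaged null energy condition from this Boundary Causality Condition (BCC) \cite{KellyWall}, and Levine derived (\ref{eq:QI}) from it \cite{Levine}. These derivations only use curves arbitrarily close to the boundary.

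Since (\ref{eq:QI}) and (\ref{eq:QIcyl}) are optimal state-independent bounds, any improvement needs a state-dependent remainder. Remainders built from entanglement entropy follow from relative entropy \cite{BCLR} and from the strengthened quantum null energy condition \cite{Wall,KL}. Fliss \& Rolph recently used the latter to rederive (\ref{eq:QI}) \cite{FR}. On the gravitational side there are positive energy theorems in three dimensions \cite{BO,CCQW}.

In this note we obtain remainders from causal wedges, which may reach arbitrarily deep into the bulk. We assume the bulk null energy condition (NEC) and the standard asymptotics stated in Sec.~\ref{sec:hill}.

Our first result concerns the plane. Take a diamond with tips $(u_1,v_1)$ and $(u_2,v_2)$. Let $\chi$ be its causal holographic information, the renormalized length of the edge of its causal wedge divided by $4G$ \cite{HR}. For almost every top tip, and every $\rho=f^2$ with $f\in C^1$ and $f(u_1)=0$, we prove the \emph{local inequality}
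\begin{equation}\label{eq:local}
\int_{u_1}^{u_2}\!\rho\,T\,du+\frac{c}{48\pi}\int_{u_1}^{u_2}\frac{\rho'^2}{\rho}\,du\geq\frac{\rho(u_2)}{2\pi}\,\frac{\partial\chi}{\partial u_2}.
\end{equation}
When $\rho(u_2)=0$ this is the result of \cite{Levine}.

Our main result concerns the cylinder. Given weights $\rho,\bar\rho$, set $U=\int du/\rho$ and $V=\int dv/\bar\rho$, and consider the time band $|U+V|<\tau$. For unit weights this is $|t|<\tau/2$. The \emph{hole} of the band is the set of bulk points that are timelike separated from none of its points. Its \emph{rim} is the edge of the causal wedge of the band, and we denote the length of the rim by $2\pi r$. If the hole is nonempty, we prove that
\begin{equation}\label{eq:depth}
E,\ \bar E\ \geq\ -\frac{c}{24}\,\frac{\pi^2}{\tau^2},
\end{equation}
and that for all $a,b>0$ with $a+b=2\tau$ the \emph{time band inequality}
\begin{equation}\label{eq:band}
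r\leq K\!\left(\frac{6E}{c},a\right)+K\!\left(\frac{6\bar E}{c},b\right)
\end{equation}
holds. Here $K(\mu,a)=\sqrt\mu\coth(a\sqrt\mu)$, continued analytically to $\mu>-\pi^2/a^2$. The choice $a=b$ gives
\begin{equation}\label{eq:mass}
E+\bar E\geq\frac{c}{12}\,m(\tau,r),
\end{equation}
where $m\geq-\pi^2/\tau^2$ is the solution of
\begin{equation}\label{eq:mdef}
r=\sqrt m\,\coth(\tau\sqrt m/2).
\end{equation}
By comparison, (\ref{eq:QIcyl}) has $-1$ in place of $m$. Equation (\ref{eq:depth}) improves on (\ref{eq:QIcyl}) whenever $\tau>\pi$, and (\ref{eq:band}) is saturated by the BTZ and conical geometries, with or without rotation. For unit weights, (\ref{eq:depth}) is a sharp bound on the geometric causal depth parameter of Gesteau \& Liu \cite{GL} in terms of the energy.

The length of the rim was proposed as a ``residual entropy'' in \cite{hole}. Differential entropy computes the lengths of other bulk curves \cite{HMW,EF}, but Hubeny showed that it does not in general compute this one \cite{Hubeny}. We are not aware of an earlier bound on the rim, or on the causal depth of a general state, in terms of the stress tensor.

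Several of our tools are borrowed. The chain of overlapping diamonds comes from \cite{hole}, and the use of a covering space from topological censorship \cite{GSWW}. We also adapt the area theorem for nonsmooth horizons \cite{CDGH}, and use the fact that a light cone from a boundary point does not expand (cf.\ \cite{HRT}). We first recast the QIs in terms of Hill's equation, then prove (\ref{eq:local}), and then sum the underlying estimate around the cylinder to prove (\ref{eq:band}).

\section{The Quantum Inequalities and Hill's Equation}\label{sec:hill}

We set the AdS radius to one. The bulk $(M,g)$ is a smooth, connected, three-dimensional spacetime with $R_{ab}k^ak^b\geq0$ for null $k$. It has a smooth conformal completion $(\bar M,\bar g=z^2g)$ whose boundary $z=0$ is one copy of the plane or the cylinder. As in \cite{GaoWald}, $\bar M$ is globally hyperbolic: it is causal and the sets $J^+(p)\cap J^-(q)$ are compact. Its slices need not be compact, so black hole exteriors are allowed.

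Near the boundary,
\begin{equation}\label{eq:FG}
\bar g=dz^2-du\,dv+z^2\gamma_{ab}(z,u,v)\,dx^adx^b .
\end{equation}
With $c=3/2G$, the holographic dictionary \cite{dHSS} gives, at $z=0$,
\begin{equation}
\gamma_{uu}=\cL(u)=\frac{12\pi}{c}T,\qquad \gamma_{vv}=\bar\cL(v)=\frac{12\pi}{c}\bar T,
\end{equation}
and $\gamma_{uv}=0$.

Let $Z$ solve Hill's equation
\begin{equation}\label{eq:hill}
Z''=\cL Z,\qquad Z(u_1)=0,\quad Z'(u_1)=1 .
\end{equation}
If $Z>0$ on $(u_1,u_2]$ and $f(u_1)=0$, an integration by parts gives
\begin{multline}\label{eq:square}
\int_{u_1}^{u_2}(f'^2+\cL f^2)\,du=f(u_2)^2\,\frac{Z'(u_2)}{Z(u_2)}\\
+\int_{u_1}^{u_2}\Big(f'-\frac{Z'}{Z}f\Big)^2du .
\end{multline}
For $\rho=f^2$, the left side is $12\pi/c$ times the left side of (\ref{eq:local}). Thus $Z>0$ implies the QIs, and a lower bound on $Z'/Z$ strengthens them.

The function $Z$ also describes light rays. Consider the null geodesic leaving the boundary point $(u_1,v_1)$ with tangent $\partial_u+s\,\partial_z+s^2\partial_v$, where $s>0$. The geodesic equation of (\ref{eq:FG}) contains $\ddot z=z\gamma_{ab}\dot x^a\dot x^b+\mathcal O(z^2)$. For small $s$ we therefore have
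\begin{equation}\label{eq:ray}
z=sZ(u)+\mathcal O(s^2),\qquad v=v_1+\mathcal O(s^2).
\end{equation}
So $Z'/Z$ measures the rate at which these rays cross a cutoff surface.

\section{Proof of the Local Inequality from Bulk Focusing}\label{sec:local}

In this section the boundary may also be an open strip of the plane between two spacelike curves, a case that we need later. Causal relations within the boundary carry a subscript $\partial$. Every statement has a time reverse, which we use freely.

Reflecting $\bar M$ across $z=0$ gives a globally hyperbolic spacetime without boundary \cite{AFS}. Its metric is $C^2$ and the surface $z=0$ is totally geodesic, so standard causal theory applies \cite{HE}.

Let $S$ be a finite set of boundary points, or a \emph{cut}, meaning a smooth closed spacelike curve around the cylinder. Its \emph{front} is $\partial I^+(S)=J^+(S)\setminus I^+(S)$. A causal curve from $S$ to a point of the front is an unbroken null geodesic, orthogonal to $S$ if $S$ is a cut, with no conjugate or focal point before its end. It either lies in the boundary or stays in the bulk between its endpoints. We call such a curve a \emph{generator}.

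The bulk null geodesics leaving $S$ in this way form finitely many smooth families, each with one label $s$. Let $\lambda$ be an affine parameter for $g$, so that $\lambda\to-\infty$ at $S$, and let $k$ be the tangent. Let $J(s,\lambda)$ be the $g$-norm of the variation field $\partial_s$, which is orthogonal to $k$. In three dimensions the Jacobi equation reads
\begin{equation}
\partial_\lambda^2J=-R_{ab}k^ak^b\,J .
\end{equation}
On a generator, $J$ is then positive and concave on a half-line $(-\infty,\lambda_0)$. Such a function cannot increase, so
\begin{equation}\label{eq:focus}
\partial_\lambda J\leq0\quad\text{on generators.}
\end{equation}

We first need the BCC. The following version of the theorem of \cite{GaoWald} does not require the generic condition.

\step{Lemma 1.} \emph{If $x$ is a boundary point, then $J^+(x)$ and $I^+(x)$ meet the boundary in $J^+_\partial(x)$ and $I^+_\partial(x)$. On the plane or a strip, $Z>0$ on every boundary null segment, apart from its initial point.}

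\smallskip
Suppose that a boundary point lies in $J^+(x)$ but not in $J^+_\partial(x)$. Slightly to its future there is a segment of constant $t$ contained in $I^+(x)\setminus J^+_\partial(x)$. From each point of this segment, follow the line of constant $\phi$ down to its lowest point in $J^+(x)$, which exists by compactness. This point is on the front of $x$ and outside $J_\partial^+(x)$, so it is the endpoint $y(s)$ of a bulk generator.

By (\ref{eq:focus}), $J$ stays bounded as that generator returns to the boundary. The $\bar g$-norm of $dy/ds$ is $\lim zJ=0$. A vector of zero norm orthogonal to $k$ is parallel to $k$. But $dy/ds$ is tangent to the boundary and $k$ is not, so $dy/ds=0$. Every $\phi$ in an interval is then a critical value of the smooth function $\phi(y(s))$, contradicting Sard's theorem. The claim for $I^+$ follows by taking interiors.

The last claim is the argument of \cite{Levine}. If $Z$ had a second zero, then on a slightly longer interval the lowest Dirichlet eigenfunction $f>0$ of $-\partial_u^2+\cL$ would have $\int(f'^2+\cL f^2)<0$. For small $\delta>0$, consider the curve
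\begin{equation}
z=\epsilon f,\qquad v=v_1+\epsilon^2\!\int_{u_1}^u(f'^2+\cL f^2+\delta)\,du .
\end{equation}
Its tangent has squared norm $-\epsilon^2\delta+\mathcal O(\epsilon^3)$, and it returns to the boundary at $v<v_1$. This contradicts the first claim. $\square$

\medskip
Fronts have creases and caustics, so we fix a notion of length. For a bulk set $A$, let $|A|$ be the supremum of the $g$-lengths of those acausal subsets of $A$ that are countable unions of measurable pieces of smooth spacelike curves. For a piecewise smooth acausal curve this is the ordinary length.

Define the \emph{edge}
\begin{equation}
e(S,S')=\partial I^+(S)\cap\partial I^-(S').
\end{equation}
Call the pair $(S,S')$ \emph{generic} if no bulk null geodesic belongs both to the future-directed family of $S$ and to the past-directed family of $S'$. The bulk part of a generic edge is acausal. Indeed, a causal curve between two of its points would join their generators into one such geodesic.

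\step{Lemma 2.} \emph{Let $(S,S')$ be generic, with $S\subset I^-(S')$. Let $A$ be a bulk subset of $\partial I^+(S)$ disjoint from $I^-(S')$. Let $A_0$ be the set of points at which generators from $S$ to $A$ meet $e(S,S')$. Then $|A|\leq|A_0|$.}

\smallskip
Where $J\neq0$, the geodesics from $S$ sweep out countably many smooth null sheets, with induced metric $J^2ds^2$. The zeros of the Jacobi field are simple. They therefore form countably many smooth curves, the caustics, whose velocity is a multiple of $k$. The points of a caustic where the velocity vanishes have zero one-dimensional measure, by Sard's theorem. Its other points meet a given spacelike curve only countably often.

We may assume that $A$ is acausal and made of pieces of spacelike curves. Discarding a set of zero length, we can assign to each point of $A$ a generator on which $J>0$ at that point. To do so measurably, use the first available sheet in a fixed list. No generator is used twice, since $A$ is acausal. A curve is tangent to a sheet at almost every point where they meet, so
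\begin{equation}\label{eq:length}
|A|=\int_{\mathcal I}J(s,\lambda(s))\,ds
\end{equation}
for a measurable set $\mathcal I$ of labels.

Each of these generators starts inside $I^-(S')$ and ends outside it. It therefore meets the edge at a point $p(s)$ with parameter $\lambda_0(s)\leq\lambda(s)$. Distinct labels give distinct points, because two generators that meet cannot continue along the front.

By genericity, a generator of $\partial I^-(S')$ through $p(s)$ is not parallel to $k$, and so is transverse to our sheet. A caustic of $S'$ tangent to that generator either has zero velocity at $p(s)$ or crosses our sheet transversally. Both cases occur only for a null set of labels. For all other labels, $p(s)$ lies on the transverse intersection of two null sheets. There are countably many such intersections, and each is a smooth spacelike curve with $s$ as a coordinate. Hence $|A_0|\geq\int_{\mathcal I}J(s,\lambda_0(s))\,ds$, which is at least $|A|$ by (\ref{eq:focus}). $\square$

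\medskip
We now let the edge end on the boundary, taken to be the plane or a strip. Let $X=\{x_0,\dots,x_n\}$ and $Y=\{y_0,\dots,y_{n'}\}$ be sets of mutually spacelike boundary points, ordered from left to right. Call $(X,Y)$ \emph{admissible} if the sawtooth curves bounding $I_\partial^+(X)$ and $I^-_\partial(Y)$ meet only at the left corner $(u(x_0),v(y_0))$ and the right corner $(u(y_{n'}),v(x_n))$. The edge $e(X,Y)$ is compact, and by Lemma 1 it meets the boundary only at these corners.

Consider the right corner $w$. Every generator of $\partial I^+(X)$ that reaches a point close to $w$ starts at $x_n$ and has small $s$. Otherwise a limit would give a null geodesic from $X$ to $w$ other than the boundary ray from $x_n$. By Lemma 1 it could only start at $x_n$. Continuing it along the ray past $w$ would give a broken curve and put later points of the ray in $I^+(x_n)$, contradicting Lemma 1.

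Let $Z$ be the solution (\ref{eq:hill}) based at $x_n$. Since $Z(u(w))>0$, the geodesics (\ref{eq:ray}) sweep out a smooth surface $v=v(w)+\mathcal O(z^2)$ near $w$, with one geodesic through each point. The front is a graph over a spatial slice and is contained in this surface, so the two coincide near $w$. Likewise $\partial I^-(Y)$ is a smooth surface $u=u(w)+\mathcal O(z^2)$ there.

It follows that the edge ends in a smooth arc with length element $(1+\mathcal O(z))\,dz/z$. The generator with small label $s$ meets this arc at
\begin{equation}\label{eq:cutoff}
z=s\,Z(u(w))\,(1+\mathcal O(s)).
\end{equation}
The left corner is the same, with $s\to1/s$ and $u\leftrightarrow v$.

The rest of the edge has finite length by (\ref{eq:length}), since it is reached by a compact range of labels and $J$ is bounded on it. So the renormalized length
\begin{equation}
\ell(X,Y)=\lim_{\epsilon\to0}\Big(\big|e(X,Y)\cap\{z>\epsilon\}\big|+2\log\epsilon\Big)
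\end{equation}
is finite.

\step{Lemma 3.} \emph{Let $(X,Y)$ and $(X,Y')$ be admissible and generic, with $X\subset I^-(Y)\subset I^-(Y')$. Suppose that they have the same left corner, and right corners at $u$ and $u'$. Then}
\begin{equation}\label{eq:step}
\ell(X,Y')-\ell(X,Y)\leq\log\frac{Z(u')}{Z(u)} .
\end{equation}

Delete from both edges the points on generators from $x_n$ with $s<\eta$, and those on generators from $x_0$ with $s>1/\eta$. As $\eta\to0$, such points can accumulate only on the two boundary rays, and hence only at the corners. The deleted sets are therefore terminal arcs, on which generators are unique.

Lemma 2 now shows that the truncated edge $e(X,Y')$ is no longer than the truncated edge $e(X,Y)$. By (\ref{eq:cutoff}), their lengths are
\begin{align*}
&\ell(X,Y')-\log(\eta Z(u'))-\log(\eta\bar Z)+o(1),\\
&\ell(X,Y)-\log(\eta Z(u))-\log(\eta\bar Z)+o(1),
\end{align*}
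where $\bar Z$ is evaluated at the common left corner. Sending $\eta\to0$ gives (\ref{eq:step}). $\square$

\medskip
To finish, take $X=\{(u_1,v_1)\}$ and $Y=\{(u_2,v_2)\}$, so that $\chi=c\,\ell/6$. The nongeneric top tips are endpoints of a one-parameter family of geodesics, so they have measure zero. For almost every $v_2$, Lemma 3 says that $\ell-\log Z(u_2)$ is nonincreasing on a set of $u_2$ of full measure. Its derivative along that set exists almost everywhere, and
\begin{equation}
\frac{\partial\ell}{\partial u_2}\leq\frac{Z'(u_2)}{Z(u_2)} .
\end{equation}
Inserting this in (\ref{eq:square}) proves (\ref{eq:local}).

\section{Proof of the Time Band Inequality}\label{sec:band}

We return to the cylinder and consider the band between any two disjoint cuts $C_-$ and $C_+$, with $C_+$ the later one. Its causal wedge, hole and rim are
\begin{align}
W&=I^+(C_-)\cap I^-(C_+),\nonumber\\
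H&=\bar M\setminus\big(I^+(C_-)\cup I^-(C_+)\big),\\
\Xi&=e(C_-,C_+).\nonumber
\end{align}
By definition $2\pi r=|\Xi|$. By Lemma 1, $W$ meets the boundary in the band.

The hole allows us to unwrap the wedge. By \cite{AFS}, $\bar M\cong\mathbb R\times\Sigma$, where the $\mathbb R$ lines are timelike. Take $p\in H$. The line through $p$ avoids $W$, since the future of $p$ avoids $I^-(C_+)$ and its past avoids $I^+(C_-)$. Choose a simple arc in $\Sigma$ from the boundary circle to this line. Remove the line, cut along $\mathbb R$ times the arc, and glue infinitely many copies end to end.

This gives a cover $\widetilde W$ of $W$ whose boundary is the unrolled band, a strip. The set $W$ is open and causally convex, so both it and $\widetilde W$ are globally hyperbolic. All of Sec.~\ref{sec:local} therefore applies to $\widetilde W$. In particular $Z>0$ on every null segment in the band. Thus (\ref{eq:QI}) holds on such a segment however many times it winds around the cylinder.

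Now choose smooth curves $x(\sigma)$ and $y(\sigma)$ in the strip, with $y(\sigma)\in I_\partial^+(x(\sigma))$. We require that $u$ increase and $v$ decrease along each, and that $\sigma\to\sigma+2\pi$ shift $(u,v)$ by $(2\pi,-2\pi)$. Write $x=(u_1,v_1)$ and $y=(u_2,v_2)$. Let $Z_\sigma$ solve (\ref{eq:hill}), and let $\bar Z_\sigma$ solve $\bar Z''=\bar\cL\bar Z$ with $\bar Z(v_2)=0$ and $\bar Z'(v_2)=-1$. We claim that
\begin{equation}\label{eq:diff}
|\Xi|\leq\oint\left(\frac{Z_\sigma'(u_2)}{Z_\sigma(u_2)}\,du_2+\frac{\bar Z_\sigma'(v_1)}{\bar Z_\sigma(v_1)}\,dv_1\right).
\end{equation}
The idea is to grow a chain of diamonds in $\widetilde W$. Each winding adds a length of at least $|\Xi|$ to its edge, while Lemma 3 limits how much can be added.

\step{The chain.} Set $x_j=x(2\pi j/N)$ and $y_j=y(2\pi j/N)$ for $j\in\mathbb Z$. Let $X_n=\{x_0,\dots,x_n\}$ and $Y_n=\{y_0,\dots,y_n\}$. Let $X$ and $Y$ be the $N$-point sets obtained by projecting all the tips to the cylinder.

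For large $N$, the notch $(u(x_{j+1}),v(x_j))$ lies in $I_\partial^-(y_j)$, and $y_{j+1}$ lies in $I_\partial^+(x_j)$. It follows that $(X_n,Y_n)$ and $(X_n,Y_{n+1})$ are admissible, that $C_+\subset I^+(X)$, and that $e(X,Y)$ does not meet the boundary.

We may assume that $(X,Y)$ and $(X,C_+)$ are generic for every $N$, which also makes the lifted pairs generic. Indeed, the endpoints of a one-parameter family of geodesics have measure zero in the boundary. So genericity holds after almost any small translations of the two curves, and the right side of (\ref{eq:diff}) is continuous under these translations.

\step{Upper bound.} Add $y_{j+1}$ to the pair $(X_j,Y_j)$, and then add $x_{j+1}$. Lemma 3 and its time reverse show that $\ell$ increases by at most
\begin{equation}\label{eq:inc}
\log\frac{Z_j(u(y_{j+1}))}{Z_j(u(y_j))}+\log\frac{\bar Z_{j+1}(v(x_{j+1}))}{\bar Z_{j+1}(v(x_j))},
\end{equation}
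where $Z_j$ and $\bar Z_j$ are taken at $\sigma=2\pi j/N$. Let $D_N$ be the sum of (\ref{eq:inc}) over one period. It is a Riemann sum that converges to the right side of (\ref{eq:diff}). After $n$ windings,
\begin{equation}\label{eq:upper}
\ell(X_{nN},Y_{nN})\leq\ell(X_0,Y_0)+nD_N .
\end{equation}

\step{Lower bound.} Fix $N$. Each point of $e(X,Y)$ has a lift in $J^+(x_i)$ for some $0\leq i<N$. This lift also lies in some $J^-(y_j)$, and it lies in none of the chronological futures of the $x$'s or chronological pasts of the $y$'s. By Lemma 1, $y_j\in J_\partial^+(x_i)$, which bounds $|i-j|$ by a constant. Hence at least $n-\mathcal O(1)$ deck translates of the lift belong to $e(X_{nN},Y_{nN})$, uniformly in the point.

These copies stay a fixed distance in $z$ from the boundary, because $e(X,Y)$ is a compact subset of the bulk. The same bound on $|i-j|$ shows that only $\mathcal O(1)$ tips affect the edge near either corner. For large $n$ the terminal arcs are thus independent of $n$, up to deck transformations. Therefore
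\begin{equation}
\ell(X_{nN},Y_{nN})\geq(n-\mathcal O(1))\,|e(X,Y)|-\mathcal O(1).
\end{equation}
Comparing with (\ref{eq:upper}) and sending $n\to\infty$ gives $|e(X,Y)|\leq D_N$.

\step{Comparison with the rim.} The rim lies on $\partial I^-(C_+)$ and is disjoint from $I^+(X)$. The edge $e(X,C_+)$ lies on $\partial I^+(X)$ and is disjoint from $I^-(Y)$. Applying Lemma 2 twice in $\bar M$, first in its time-reversed form, gives
\begin{equation}
|\Xi|\leq|e(X,C_+)|\leq|e(X,Y)|\leq D_N .
\end{equation}
Sending $N\to\infty$ proves (\ref{eq:diff}).

\step{Introducing the weights.} Take the band $|U+V|<\tau$, and let $a,b>0$ with $a+b<2\tau$. In the coordinates $(U,V)$, choose
\begin{equation}
x=\big(\sigma-\tfrac a2,\,-\sigma-\tfrac b2\big),\qquad y=\big(\sigma+\tfrac a2,\,-\sigma+\tfrac b2\big).
\end{equation}
Then $du_2=\rho(u_2)\,d\sigma$. Let $\psi$ be any smooth function with $\psi(0)=0$ and $\psi(a)=1$. Apply (\ref{eq:square}) to $f=\sqrt\rho\;\psi(U-U(u_1))$. Using $du=\rho\,dU$, we find
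\begin{multline}\label{eq:test}
\rho(u_2)\frac{Z_\sigma'(u_2)}{Z_\sigma(u_2)}\leq\int\Big[\dot\psi^2+\rho'\psi\dot\psi\\
+\big(\tfrac14\rho'^2+\rho^2\cL\big)\psi^2\Big]dU ,
\end{multline}
where the dot is $d/dU$ and the prime is $d/du$.

Averaging over $\sigma$ replaces each periodic coefficient by its average over $U$. The average of $\rho'$ is $\frac1{2\pi}\oint(\rho'/\rho)\,du=0$. The average of $\frac14\rho'^2+\rho^2\cL$ is $\mu\equiv6E/c$. The other chirality is identical, so (\ref{eq:diff}) becomes
\begin{equation}\label{eq:var}
r\leq\int_0^a(\dot\psi^2+\mu\psi^2)\,dU+\int_0^b(\dot{\bar\psi}^2+\bar\mu\bar\psi^2)\,dV .
\end{equation}

If $\mu\leq-\pi^2/a^2$, adding a large multiple of $\sin(\pi U/a)$ to $\psi$, with a suitable sign, makes the first integral arbitrarily negative. This is impossible since $r\geq0$. So $\mu>-\pi^2/a^2$ for every $a<2\tau$, and likewise for $\bar\mu$. This is (\ref{eq:depth}).

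The first integral is then minimized by $\psi=\sinh(\sqrt\mu\,U)/\sinh(\sqrt\mu\,a)$, where it equals $K(\mu,a)$. Letting $a+b\to2\tau$ proves (\ref{eq:band}). Finally, $K$ is increasing and concave in $\mu$, being a minimum of increasing affine functions. For $a=b=\tau$ we get $r\leq2K(\frac12(\mu+\bar\mu),\tau)$, which is (\ref{eq:mass}).

\section{Discussion}

We now take unit weights and examine how sharp these bounds are.

\step{Equality.} The stationary vacuum metric with constant $\cL=\mu$ and $\bar\cL=\bar\mu$ is \cite{BTZ}
\begin{equation}
ds^2=-F\,dt^2+\frac{dR^2}{F}+R^2\Big(d\phi+\frac{\mu-\bar\mu}{R^2}\,dt\Big)^2,
\end{equation}
with $F=R^2-2(\mu+\bar\mu)+(\mu-\bar\mu)^2/R^2$. If the wedge has this form, its rim is the circle $R=r$ with $\tau=2\int_r^\infty dR/F$.

Define $\kappa=\frac12(R+(\mu-\bar\mu)/R)$ and $\bar\kappa=R-\kappa$. They satisfy $\kappa^2-\mu=\bar\kappa^2-\bar\mu=F/4$. Set $a=\int4\,d\kappa/F$ and $b=\int4\,d\bar\kappa/F$, both over $r<R<\infty$. Then $a+b=2\tau$. Since $\partial_aK=\mu-K^2$, we also have $K(\mu,a)=\kappa(r)$ and $K(\bar\mu,b)=\bar\kappa(r)$. These add up to $r$, so (\ref{eq:band}) is an equality. Among all geometries with the same two charges, the stationary vacuum thus has the longest rim.

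Equation (\ref{eq:mass}) is also saturated in \emph{every} state as $\tau\to0$. From (\ref{eq:FG}), the rim lies at $z=\tau/2-\gamma_{tt}\tau^3/48+\mathcal O(\tau^4)$, and $\gamma_{tt}=\gamma_{\phi\phi}=\cL+\bar\cL$ on the boundary. Hence $r=2/\tau+\tau(\mu+\bar\mu)/3+\mathcal O(\tau^2)$. Comparing with (\ref{eq:mdef}) gives $m\to12(E+\bar E)/c$. At finite $\tau$ it can happen that $m<-1$, and (\ref{eq:QIcyl}) is then the better bound.

\step{Causal depth.} With $h=\langle L_0\rangle$ we have $E=h-c/24$. If $h<c/24$, (\ref{eq:depth}) shows that the hole is empty for every band of width
\begin{equation}\label{eq:width}
\tau>\frac{\pi}{\sqrt{1-24h/c}} .
\end{equation}
The same holds with $\bar h$. For such a band, the open sets $I^+(C_-)$ and $I^-(C_+)$ cover $\bar M$. An inextendible timelike curve lies entirely in neither, so it must cross their intersection $W$. Every bulk observer therefore passes through the causal wedge, however the matter is arranged.

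The width (\ref{eq:width}) cannot be reduced. Fix $0<\alpha\leq1$. Let $\beta(R)$ be smooth and nonincreasing, equal to $\alpha^{-2}$ near $R=0$ and to $1$ for $R\geq R_0$. Consider
\begin{gather}
ds^2=-N^2dt^2+\frac{dR^2}{\beta^2N^2}+R^2d\phi^2,\nonumber\\
N^2=R^2\Big(1+2\alpha^2\int_R^\infty\frac{dR'}{\beta(R')\,R'^3}\Big).
\end{gather}
Near the origin $N^2=\alpha^4+\text{const}\cdot R^2$, so the metric is smooth there.

Let a dot denote the derivative with respect to proper radius. The Einstein tensor is diagonal in the static frame. Its radial and tangential null components are $-(N/R)\,(\dot R/N)^{\textstyle\cdot}$ and $(R\dot N-N\dot R)^{\textstyle\cdot}/NR$. Here $\dot R/N=\beta$ and $R\dot N-N\dot R=-\alpha^2$, so the NEC holds.

Outside $R_0$ we have $N^2=R^2+\alpha^2$, which gives $h=\bar h=c(1-\alpha^2)/24$. The hole is nonempty for $\tau<2\int_{R_0}^\infty dR/(R^2+\alpha^2)$. As $R_0\to0$ this width tends to $\pi/\alpha$, the right side of (\ref{eq:width}).

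In the opposite regime, where the hole persists for all $\tau$, (\ref{eq:depth}) gives $E,\bar E\geq0$. The bound (\ref{eq:band}) on $2\pi r/4G$ then tends to the Cardy entropy $2\pi(\sqrt{cE/6}+\sqrt{c\bar E/6})$, as one would expect.

\step{The role of the NEC.} Unlike (\ref{eq:QI}), the band inequality does not follow from the BCC alone. Start from global AdS and multiply $g_{tt}$ by a positive function that is at most one, is very small near the center, and equals one outside a fixed radius. This narrows the light cones, so the BCC still holds, and the stress tensor is unchanged. Yet the center can be hidden from a band of any prescribed width, violating (\ref{eq:depth}).

\section{Conclusion}

Following light rays away from the boundary turns the holographic derivation of the QIs into a sharp relation between energy, boundary time and bulk length. It implies that a state below the BTZ threshold can hide a bulk point only for a time fixed by its conformal weight.

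Our results are classical in the bulk and specific to two boundary dimensions, where the rays near the boundary obey Hill's equation. The bulk input is the focusing of causal horizons, so the generalized second law may give a version of (\ref{eq:band}) with quantum corrections. We have not proved such a version. It would also be interesting to derive (\ref{eq:width}) directly from the large-$c$ time band algebras of \cite{GL}.

\end{document}
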